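# The universal property of the Gray product

Claude

*Autonomous unpublished manuscript*

> **Abstract.** We prove that $(\infty,\infty)$-categories, with the Gray product, form the free presentably monoidal $\infty$-category on a directed interval: a complete cocategory on the unit object which admits connections. The connections are only required to exist, and no relation in the presentation involves more than two tensor factors.
>
> Equivalently, higher categories and their Gray product are the universal recipient of a normal lax monoidal, colimit-preserving functor from $(\infty,1)$-categories and their cartesian product. The main step is a counterpart, for weak higher categories, of the Al-Agl–Brown–Steiner equivalence between globular and cubical structures. We deduce that the Gray product is the only biclosed monoidal structure with terminal unit whose cylinders collapse to suspensions.

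## Introduction

The homotopy theory of spaces can be specified without choosing a model: it is freely generated under colimits by a point, and its product is then forced. For higher categories, the product that plays the corresponding role is the *Gray product*, which governs lax transformations and makes the arrow into a directed substitute for the unit interval. One would like a description of the same kind for it.

At the level of shapes, the situation is clear. In the directed combinatorial topology of [Hadzihasanovic, 2024], the Gray product is a product of posets with a rule of signs, and the oriented cubes are the powers of the arrow. Every cubical operation comes from a map or a subdivision of the arrow or of the square. That book studies shapes so that they can be interpreted in many contexts, and it notes how poorly the usual models of higher categories accommodate the Gray product.

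The product has been constructed for weak higher categories [Campion, 2023; Loubaton, 2024], starting from a product prescribed on shapes of every dimension. To define a monoidal functor from this description, one has to interpret all cubes and all strict functors between them, coherently.

We show that it is enough to interpret the arrow. A *directed interval* in a monoidal $\infty$-category is a complete cocategory object $I$ on the unit for which there exist *connections* $I\otimes I\to I$, behaving like minimum and maximum. Write $\mathbf{Cat}_n$ for the $\infty$-category of $(\infty,n)$-categories, where $n\le\omega$. Our main result (Theorems 4.6 and 5.5) is the following.

**Theorem.** *For every presentably monoidal $\infty$-category $\mathcal E$, the following spaces are equivalent:*

*(a) colimit-preserving monoidal functors $(\mathbf{Cat}_\omega,\otimes)\to\mathcal E$;*

*(b) directed intervals in $\mathcal E$;*

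*(c) colimit-preserving, unit-preserving lax monoidal functors $(\mathbf{Cat}_1,\times)\to\mathcal E$.*

Neither (b) nor (c) mentions any cell of dimension above 1. Higher cells, their compositions, and all the coherences between these are produced by the tensor product. In (b), admitting connections is a *property*, checked on $I\otimes I$ up to homotopy, so there is no tower of coherence data for it.

Two consequences illustrate the use of such a presentation. First, the Gray product is determined by its unit and by the formula expressing suspensions as collapsed cylinders (Corollary 6.1). Secondly, one directed interval suffices to interpret every finite acyclic regular directed complex, compatibly with maps, subdivisions, and Gray products (Corollary 6.4).

### What is not in the paper

- *A construction of the Gray product.* We take its existence from the literature.
- *A new proof of the two-dimensional theory.* We quote one theorem of Loubaton on double categories, and reduce all dimensions to it.
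- *Other notions of higher category.* Ours are univalent, and in dimension $\omega$ their equivalences are inductive. We do not treat flagged or coinductive variants.
- *Joins, and shapes that are not acyclic.* We make no claims about either.

### Structure of the paper

Sections 1 and 2 are foundational: they fix the setting and define connections and directed intervals. Section 3 is the technical core. It proves that $(\infty,n)$-categories are equivalent to complete $n$-tuple Segal spaces with connections. Sections 4 and 5 prove the two universal properties, and Section 6 draws consequences.

### Main sources of the paper

- *Multiple categories: the equivalence of a globular and a cubical approach* [Al-Agl, Brown and Steiner, 2002]. This is the strict ancestor of Theorem 3.4, and the source of the idea of folding cubes into globes two directions at a time. There, connections are structure, subject to a list of equations.
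- *A study in derived algebraic geometry* [Gaitsgory and Rozenblyum, 2017]. This introduced the squares functor for $(\infty,2)$-categories, and stated its main properties without proof.
- *On the unicity of the theory of higher categories* [Barwick and Schommer-Pries, 2021]. This characterises $\mathbf{Cat}_n$ without its Gray product. Lemma 1.4 is an argument of the kind used there.
- *The Gray tensor product of $(\infty,n)$-categories* [Campion, 2023]. Building on the density of cubes [Campion, 2022], this constructs the product and shows that it is determined by its restriction to cubes. Further dense families are given in [Gepner and Heine, 2026]. These descriptions take all functors between the chosen shapes as input.
- *Combinatorics of higher-categorical diagrams* [Hadzihasanovic, 2024]. Section 9.3 of the book, which derives the cubical operations from the arrow, is our starting point. We follow its conventions.
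- *Effectivity of generalized double $\infty$-categories* [Loubaton, 2025]. This proves Theorem 3.1; see also [Abellán, 2023] and [Loubaton and Ruit, 2025]. The case $n=2$ of Theorem 3.4 is thus known. Loubaton also treats categories internal to $(\infty,n)$-categories, which is the closest precedent for the general case and may give another route to it. To our knowledge, the two universal properties are new.

## 1. Higher categories and the Gray product

> This section records what we assume about weak higher categories. We then show that a colimit-preserving functor can be recognised as an inclusion by looking at globes.

**1.1** (Conventions). We use the language of [Lurie, 2009; Lurie, 2017]. We write $\mathrm P(K)$ for the $\infty$-category of presheaves of spaces on $K$. A monomorphism of spaces is an inclusion of path components.

A functor is *cocontinuous* if it preserves small colimits. A monoidal $\infty$-category is *presentably monoidal* if it is presentable and its product is cocontinuous in each variable. It then has internal homs on both sides. Monoidal functors are strong unless we call them lax.

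**1.2** (Higher categories). For finite $n$, we identify $\mathbf{Cat}_n$ with the $\infty$-category of complete $n$-fold Segal spaces. The space of $k$-cells is the value at $(1^k,0^{n-k})$, and source and target are the two faces in direction $k$.

The inclusion of $\mathbf{Cat}_n$ into $\mathbf{Cat}_{n+1}$ has a right adjoint, and $\mathbf{Cat}_\omega$ is the limit of the tower of these right adjoints. Each $\mathbf{Cat}_n$ is a full subcategory of $\mathbf{Cat}_\omega$, whose inclusion has both adjoints. We write $\iota_n$ for the right one.

For $n\le\omega$, the thetas of dimension at most $n$ form a dense full subcategory $\Theta_n$ of $\mathbf{Cat}_n$, whose mapping spaces are the sets of strict functors. Each theta is the colimit of the globes $O^k$ from which it is pasted [Rezk, 2010; Barwick and Schommer-Pries, 2021].

**1.3** (Gray product). The Gray product makes $\mathbf{Cat}_\omega$ presentably monoidal, and has the following properties [Campion, 2023]; see also [Masuda, 2024].

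- **(G1)** The unit is the terminal object $1$.
- **(G2)** Let $\mathsf SZ$ be the pushout of $Z\otimes[1]\leftarrow Z\amalg Z\to 1\amalg 1$. Then $\mathsf SZ$ is naturally the suspension of $Z$. That is, maps $\mathsf SZ\to C$ which send the two base points to $x,y$ are naturally the same as maps $Z\to C(x,y)$.
- **(G3)** On the strict $\omega$-categories presented by finite strong Steiner complexes, the inclusion into $\mathbf{Cat}_\omega$ is monoidal for the strict Gray product.

By (G2), the globes and their boundary inclusions are obtained by iterating $\mathsf S$ on the two maps $1\to[1]$.

**Lemma 1.4.** *Let $n\le\omega$ and let $G\colon\mathbf{Cat}_n\to\mathbf{Cat}_\omega$ be cocontinuous. Suppose that there are equivalences $GO^k\simeq O^k$, for all finite $k\le n$, which commute with the inclusions of input and output boundaries. Then $G$ is equivalent to the inclusion.*

*Proof.* Writing each theta $\theta$ as the colimit of its globes gives an equivalence $G\theta\simeq\theta$. Through these, $G$ becomes an endofunctor of the ordinary category $\Theta_n$ which fixes the objects and the inclusions of globes into thetas. A map out of a theta is determined by its restrictions to globes. Hence $G$ fixes all inclusions of subthetas, and it suffices to prove $Gf=f$ for maps $f\colon O^k\to\theta$.

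We proceed by induction on $k$. Factor $f$ as $f'\colon O^k\to\theta'$ followed by the inclusion of a subtheta of dimension at most $k$. If $k=0$, then $f'$ is an identity. If $k>0$, then $Gf'$ and $f'$ are parallel by the inductive hypothesis. Parallel $k$-cells in a theta of dimension at most $k$ are equal, so $Gf'=f'$.

Thus $G$ agrees with the inclusion on $\Theta_n$, and we conclude by density. ∎

## 2. Connections and directed intervals

> A cosimplicial object in a monoidal $\infty$-category assigns to every other object a family of multisimplicial spaces, its *nerves*. We define directed intervals by a condition on the second nerve. We also show that a higher category can be read off from the globular part of its nerves.

**2.1** (Multiple Segal space). A *complete $n$-tuple Segal space* is a presheaf $X$ on $\Delta^n$ which is a complete Segal space in each variable, for all values of the other variables. We write $\mathbf p=(p_1,\dots,p_n)$ for the variables.

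An element of $X(\mathbf p)$ is *$j$-degenerate* if it lies in the image of the degeneracy $X(\mathbf p|_{p_j=0})\to X(\mathbf p)$. By completeness, this map is a monomorphism. The *$i$-slices* of an element are its restrictions along the $p_i+1$ vertices of $[p_i]$.

**2.2** (Globular part). Let $X$ be a complete $n$-tuple Segal space. For $i<j$, let $H_{ij}X(\mathbf p)\subseteq X(\mathbf p)$ consist of the elements whose $i$-slices are all $j$-degenerate. For a set $S$ of such pairs, let
$$X^S:=\bigcap_{(i,j)\in S}H_{ij}X.$$
The *globular part* $HX$ is $X^S$ for $S$ the set of all pairs $i<j$.

**Lemma 2.3.** *Each $X^S$ is a complete $n$-tuple Segal space, functorially in $X$, and $H_{ij}(X^S)=X^{S\cup\{(i,j)\}}$. Moreover, $HX$ is a complete $n$-fold Segal space.*

*Proof.* Simplicial operators and maps of presheaves preserve the condition defining $H_{ij}X$, so this is a functorial subpresheaf. In direction $i$, it is a full subcategory of a complete Segal space. In every other direction, it is the pullback of complete Segal spaces
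$$X(\mathbf p)\times_{X(\mathbf p|_{p_i=0})^{p_i+1}}X(\mathbf p|_{p_i=p_j=0})^{p_i+1}.$$
So $H_{ij}X$ is a complete $n$-tuple Segal space.

A $j$-degenerate element is the degeneracy of one of its own $j$-slices, so it is $j$-degenerate in any subpresheaf that contains it. This gives the formula for $H_{ij}(X^S)$, and the first claim follows by induction on $S$.

Finally, if $p_i=0$, every element of $HX(\mathbf p)$ is $j$-degenerate for all $j>i$. Hence $HX(p_1,\dots,p_{i-1},0,-)$ is constant. ∎

**2.4** (Companions). In a double Segal space $X$, the elements of $X(1,0)$ are *horizontal arrows*, those of $X(0,1)$ are *vertical arrows*, and those of $X(1,1)$ are *squares*. A horizontal arrow $F\colon x\to y$ and a vertical arrow $f\colon x\to y$ are *companions* [Grandis and Paré, 2004] if there exist

- a square $\eta$ with identities on the top and left, $F$ on the bottom, and $f$ on the right;
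- a square $\varepsilon$ with $F$ on the top, $f$ on the left, and identities on the bottom and right,

whose vertical composite is the identity square on $f$ and whose horizontal composite is the identity square on $F$, up to homotopy relative to the boundary.

The notion is symmetric in the two directions, and is preserved by maps of double Segal spaces.

**2.5** (Connections). A complete $n$-tuple Segal space *has connections* if the following holds for all $i<j$. Fix the variables other than $p_i,p_j$, subject to $p_l=0$ for $i<l<j$. Then every arrow of the resulting double Segal space, horizontal or vertical, has a companion.

We let $\mathcal D_n\subseteq\mathrm P(\Delta^n)$ be the full subcategory of complete $n$-tuple Segal spaces with connections. Setting any one variable to $0$ sends $\mathcal D_n$ into $\mathcal D_{n-1}$.

*Comment 2.6.* The restriction on the intermediate variables reflects the asymmetry of the Gray product. Between two arrows in direction 2, a square in directions $1,2$ and a square in directions $2,3$ are transformations of opposite laxity, so one cannot expect them to be companions.

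**2.7** (Directed interval). Let $\mathcal E$ be presentably monoidal. A *pointed cosimplicial object* is a functor $I\colon\Delta\to\mathcal E$ together with an equivalence $1\simeq I^0$. The *$n$-th nerve* of an object $W$ of $\mathcal E$ is
$$N_nW(\mathbf p):=\operatorname{Map}(I^{p_n}\otimes\dots\otimes I^{p_1},W).$$
We say that $I$ is a *directed interval* if $N_2W\in\mathcal D_2$ for all $W$.

*Comment 2.8.* By the existence of internal homs, $N_2W$ is a complete double Segal space for all $W$ exactly when $N_1W$ is a complete Segal space for all $W$. This says that $I$ is a complete cocategory object, or equivalently that it extends to a cocontinuous functor $\mathbf{Cat}_1\to\mathcal E$.

The identity of $I^1$ is both a horizontal and a vertical arrow of $N_2I^1$, and it is the universal arrow of each kind. So a complete cocategory is a directed interval as soon as two maps $I^1\otimes I^1\to I^1$ exhibit these two arrows as companions. Theorem 4.6 will imply that such maps exist for every directed interval.

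**Lemma 2.9.** *If $I$ is a directed interval, then $N_nW\in\mathcal D_n$ for all $n$ and $W$.*

*Proof.* Fixing all variables but one, or fixing the variables as in 2.5, produces a functor of the form
$$\operatorname{Map}(U\otimes I^{p}\otimes V,W)\qquad\text{or}\qquad\operatorname{Map}(U\otimes I^{q}\otimes I^{p}\otimes V,W).$$
These are $N_1W'$ and $N_2W'$ for an iterated internal hom $W'$. ∎

**Lemma 2.10.**

1. *For $A\in\mathbf{Cat}_1$, the presheaf $Q_A(p,q):=\operatorname{Map}([q]\times[p],A)$ lies in $\mathcal D_2$.*
2. *Let $J\colon\mathbf{Cat}_1\to\mathcal E$ be cocontinuous, with $1\simeq J[0]$. Suppose that there is a natural map $J[q]\otimes J[p]\to J([q]\times[p])$ which is an equivalence when $p=0$ or $q=0$. Then $J|_\Delta$ is a directed interval.*

*Proof.* Each $Q_A(-,q)$ is the complete Segal space of $\operatorname{Fun}([q],A)$, and similarly in the other direction. The functors $\min,\max\colon[1]\times[1]\to[1]$ exhibit every arrow as its own companion. This proves the first claim.

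For the second, $N_2W$ is a complete double Segal space by Comment 2.8. Let $A$ be the image of $W$ under the right adjoint of $J$. The hypothesis gives a map $Q_A\to N_2W$ which is an equivalence on horizontal and on vertical arrows, and this map preserves companions. ∎

**Example 2.11** (The standard interval). Give $\mathbf{Cat}_\omega$ any presentably monoidal structure whose unit is terminal. The two projections determine maps $[q]\otimes[p]\to[q]\times[p]$ as in Lemma 2.10. So $p\mapsto[p]$ is a directed interval, which we call *standard*. Nerves of higher categories will always refer to this interval and to the Gray product.

**Proposition 2.12.** *The functors $HN_n$ and $\iota_n$ from $\mathbf{Cat}_\omega$ to $\mathbf{Cat}_n$ are equivalent.*

*Proof.* Each $HN_nC(\mathbf p)$ is a finite limit of corepresentable functors of $C$, so $HN_n$ has a left adjoint. By Lemma 1.4 applied to this adjoint, it suffices to identify $HN_nC(1^k,0^{n-k})$ with the space of $k$-cells of $C$, naturally in $C$ and compatibly with sources and targets. This is clear for $k=0$.

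Let $p_1=1$ and $Z:=[p_n]\otimes\dots\otimes[p_2]$. The conditions indexed by the pairs $(1,j)$ select the maps $Z\otimes[1]\to C$ that are constant on the two ends, say at $x$ and $y$. By (G2), these are the maps $Z\to C(x,y)$, naturally in $Z$. The remaining conditions select the globular part of $N_{n-1}C(x,y)$.

Hence the fibre of $HN_nC(1,-)$ over $(x,y)$ is naturally $HN_{n-1}C(x,y)$. We conclude by induction on $n$. ∎

## 3. Folding

> We prove that a multiple Segal space with connections is determined by its globular part, by imposing the globularity conditions one at a time. Once the first has been imposed, some horizontal arrows no longer have companions, so we need the two-dimensional theory in its one-sided form. The lexicographic order is what keeps enough companions available at every step.

Let $u\colon A\to C$ be an essentially surjective functor, with $A\in\mathbf{Cat}_1$ and $C\in\mathbf{Cat}_2$. Define
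$$\mathrm{Sq}(u)(p,q):=N_2C(p,q)\times_{\operatorname{Map}([q],C)^{p+1}}\operatorname{Map}([q],A)^{p+1}.$$
A square of $\mathrm{Sq}(u)$ consists of two horizontal arrows in $C$, two vertical arrows in $A$, and a 2-cell of $C$ between the two composites along its boundary.

**Theorem 3.1** (Loubaton). *The functor $\mathrm{Sq}$, from the $\infty$-category of such functors $u$ to $\mathrm P(\Delta^2)$, is fully faithful. Its essential image consists of the double Segal spaces $X$ such that every $X(p,-)$ is complete and every vertical arrow has a companion.*

*Proof.* This is the effectivity theorem of [Loubaton, 2025] for categories internal to $(\infty,1)$-categories; see also [Loubaton and Ruit, 2025]. ∎

Let $\mathcal D^{\mathrm v}$ be the $\infty$-category of complete double Segal spaces in which every vertical arrow has a companion.

**Corollary 3.2.** *Let $X,X'\in\mathcal D^{\mathrm v}$.*

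1. *The companion of a vertical arrow of $X$ is unique up to equivalence.*
2. *The map $\operatorname{Map}(X,X')\to\operatorname{Map}(HX,HX')$ is a monomorphism. Its image consists of the maps that send companions of vertical arrows to companions of vertical arrows.*
3. *The subcategory $\mathcal D_2$ is closed under limits in $\mathrm P(\Delta^2)$.*

*Proof.* Write $X=\mathrm{Sq}(u\colon A\to C)$. The Segal space $X(-,q)$ is obtained from the complete Segal space $N_2C(-,q)$ by changing its space of objects along
$$\operatorname{Map}([q],A)\to\operatorname{Map}([q],C).$$
The space of equivalences of $X(-,q)$ is therefore the fibre product of this map with itself. Since $X(-,q)$ is complete, the map is a monomorphism. So $u$ identifies $A$ with a subcategory of $\iota_1C$. As $u$ is essentially surjective, it is an equivalence on spaces of objects. In particular, $X(1,0)\simeq\operatorname{Map}([1],C)$ and $HX\simeq HN_2C\simeq C$, naturally in $X$, by Proposition 2.12.

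Squares $\eta,\varepsilon$ as in 2.4 are 2-cells of $C$ between $F$ and $u(f)$, one in each direction. The two equations say that they are inverse to each other. Hence $F$ is a companion of $f$ exactly when $F\simeq u(f)$, which proves (1).

Write also $X'=\mathrm{Sq}(u'\colon A'\to C')$. By Theorem 3.1, a map $X\to X'$ is a commutative square from $u$ to $u'$. Since $u'$ is a monomorphism, this is a functor $C\to C'$ with the property that it sends the arrows of $A$ into $A'$. These arrows are precisely the companions of vertical arrows, which proves (2).

Finally, $X$ lies in $\mathcal D_2$ exactly when $A=\iota_1C$, that is, when $X\simeq N_2C$. By (2), the functor $N_2\colon\mathbf{Cat}_2\to\mathrm P(\Delta^2)$ is then fully faithful with essential image $\mathcal D_2$. It preserves limits, which proves (3). ∎

**Lemma 3.3.** *Order the pairs $i<j$ lexicographically. Let $S$ be the set of pairs preceding $(i,j)$, and let $T:=S\cup\{(i,j)\}$. For all $X,X'\in\mathcal D_n$, restriction is an equivalence*
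$$\operatorname{Map}(X^S,X'^{\,S})\xrightarrow{\ \sim\ }\operatorname{Map}(X^{T},X'^{\,T}).$$

*Proof.* Let $Y:=X^S$ and $Y':=X'^{\,S}$. Group the variables as $(a,p,b,q,c)$, where $p=p_i$ and $q=p_j$. Write $X_{a,b,c}$ and $Y_{a,b,c}$ for the complete double Segal spaces obtained by fixing $a,b,c$, with direction $i$ horizontal. The set $S$ consists of all pairs $(l,m)$ with $l<i$ and $l<m$, together with the pairs $(i,m)$ with $i<m<j$.

First, we claim that $Y_{a,0,c}\in\mathcal D_2$. When $b=0$, the conditions indexed by the pairs $(i,m)$ hold trivially. The other conditions say that, for each $l<i$, every $l$-slice comes by degeneracy from
$$E_l:=X(p_1,\dots,p_{l-1},0,\dots,0).$$
Let $a_l$ be $a$ with $p_l$ replaced by $0$, and regard $E_l$ as a constant double Segal space. Then $Y_{a,0,c}$ is the pullback of
$$X_{a,0,c}\longrightarrow\prod_{l<i}\big(X_{a_l,0,c}\big)^{p_l+1}\longleftarrow\prod_{l<i}E_l^{\,p_l+1}.$$
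The objects $X_{a,0,c}$ and $X_{a_l,0,c}$ lie in $\mathcal D_2$ because $X$ has connections, and so do constant objects. The claim follows from Corollary 3.2(3).

Next, let $b$ be arbitrary, and consider the degeneracy
$$\sigma\colon Y_{a,0,c}\to Y_{a,b,c}.$$
The conditions indexed by the pairs $(i,m)$ say that $\sigma$ is an equivalence when $p=0$. So every vertical arrow of $Y_{a,b,c}$ has the form $\sigma f$, and it has the companion $\sigma F$, where $F$ is a companion of $f$. Hence $Y_{a,b,c}\in\mathcal D^{\mathrm v}$.

Every horizontal arrow of $Y_{a,0,c}$ is a companion, and companions are unique by Corollary 3.2(1). It follows that *a horizontal arrow of $Y_{a,b,c}$ is a companion if and only if it lies in the image of $\sigma$*. The same statements hold for $Y'$.

We may now regard $Y$ and $Y'$ as diagrams in $\mathcal D^{\mathrm v}$ indexed by $(a,b,c)$. By Lemma 2.3, $X^T$ and $X'^{\,T}$ are their pointwise globular parts. Spaces of natural transformations are ends of mapping spaces. So Corollary 3.2(2) implies that
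$$\operatorname{Map}(Y,Y')\to\operatorname{Map}(X^T,X'^{\,T})$$
is a monomorphism, whose image consists of the maps whose components preserve companions of vertical arrows. Every map $X^T\to X'^{\,T}$ commutes with $\sigma$, so it has this property. ∎

**Theorem 3.4.** *For every finite $n$, the functors*
$$N_n\colon\mathbf{Cat}_n\rightleftarrows\mathcal D_n\colon H$$
*are inverse equivalences. On $\mathbf{Cat}_\omega$, we have $N_n\simeq N_n\iota_n$.*

*Proof.* Applying Lemma 3.3 to each pair in turn shows that $H\colon\mathcal D_n\to\mathbf{Cat}_n$ is fully faithful. By Lemma 2.9 and Example 2.11, $N_n$ takes values in $\mathcal D_n$. By Proposition 2.12, $HN_n\simeq\iota_n$, which is essentially surjective. So $H$ is an equivalence, and $N_n\simeq H^{-1}\iota_n$. ∎

## 4. The free monoidal category on the arrow

> An object of the free presentably monoidal $\infty$-category on a pointed cosimplicial object is a family of $n$-tuple simplicial spaces, one for each $n$, with identifications between their edges and faces. We show that, in the presence of connections, such a family is just a tower of cores. The universal property follows.

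**4.1** (Ordinals). Let $\mathbb J$ be the category of finite ordinals, including the empty one, and order-preserving injections. Let $\mathbb J_{\ge k}$ be its full subcategory on the ordinals of size at least $k$.

**Lemma 4.2.** *Each $\mathbb J_{\ge k}$ is weakly contractible. The size functor from $\mathbb J$ to the poset $\mathbb N$, and the inclusion $\mathbb J_{\ge1}\hookrightarrow\mathbb J$, are cofinal.*

*Proof.* Ordinal sum with $k$ is an endofunctor of $\mathbb J_{\ge k}$. It receives natural transformations both from the identity and from a constant functor, which proves the first claim. The comma categories in the cofinality criterion [Lurie, 2009, Theorem 4.1.3.1] either have the form $\mathbb J_{\ge k}$ or have an initial object. ∎

**4.3** (Free algebras). Let $\mathcal V$ be a monoidal $\infty$-category with small colimits, preserved by the product in each variable. The forgetful functor from algebras to pointed objects $1\to V$ has a left adjoint, given by the James construction
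$$V\mapsto\operatorname*{colim}_{n\in\mathbb J}V^{\otimes n},$$
in which an injection acts by inserting the point. This is the formula for free algebras [Lurie, 2017, §3.1.3] along the map of operads $\mathbb E_0\to\mathbb E_1$.

**4.4** (The $\infty$-category $\mathcal P$). Apply 4.3 to the $\infty$-category of presentable $\infty$-categories and cocontinuous functors, and to $\mathrm P(\Delta)$ pointed by $[0]$. This gives a presentably monoidal $\infty$-category $\mathcal P$. Cocontinuous monoidal functors $\mathcal P\to\mathcal E$ are the same as pointed cosimplicial objects in $\mathcal E$.

Colimits of presentable $\infty$-categories are limits along right adjoints [Lurie, 2009, §5.5.3], so
$$\mathcal P\simeq\lim_{n\in\mathbb J^{\mathrm{op}}}\mathrm P(\Delta^n),$$
where an injection acts by setting the omitted variables to $0$. Under this equivalence, the right adjoint of the functor classified by $I$ sends $W$ to the family $(N_nW)_n$.

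Let $R\colon\mathcal P\to\mathbf{Cat}_\omega$ be the monoidal functor classified by the standard interval, and let $N$ be its right adjoint.

**Proposition 4.5.** *The functor $N$ is fully faithful. Its essential image consists of the families $(X_n)_n$ with $X_n\in\mathcal D_n$ for all $n$.*

*Proof.* The $\mathcal D_n$ form a subdiagram of the $\mathrm P(\Delta^n)$, and the families in question form its limit. We must show that the cone
$$N_n\colon\mathbf{Cat}_\omega\to\mathcal D_n,\qquad n\in\mathbb J^{\mathrm{op}},$$
is a limit cone. View it as a diagram of $\infty$-categories under $\mathbf{Cat}_\omega$. By Theorem 3.4, its value at $n$ is equivalent to $\iota_n$.

Each $\iota_n$ has a fully faithful left adjoint, so it is a localisation. A functor factors through a localisation in at most one way, up to a contractible choice. Hence the $\iota_n$ span a copy of the poset $\mathbb N^{\mathrm{op}}$ among $\infty$-categories under $\mathbf{Cat}_\omega$. Our diagram is therefore the composite of the size functor $\mathbb J^{\mathrm{op}}\to\mathbb N^{\mathrm{op}}$ with the tower of cores.

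By Lemma 4.2, its limit is the limit of this tower, which is $\mathbf{Cat}_\omega$. ∎

**Theorem 4.6.** *Let $\mathcal E$ be presentably monoidal. Evaluation at the standard interval is an equivalence between*

*(a) the space of cocontinuous monoidal functors $(\mathbf{Cat}_\omega,\otimes)\to\mathcal E$;*

*(b) the space of directed intervals in $\mathcal E$.*

*Proof.* By Proposition 4.5, the monoidal functor $R$ is a reflective localisation. The class of maps that it inverts is closed under tensor products. So precomposition with $R$ identifies monoidal functors out of $\mathbf{Cat}_\omega$ with monoidal functors out of $\mathcal P$ that invert this class [Lurie, 2017, Proposition 4.1.7.4]. Under this identification, cocontinuous functors correspond to cocontinuous functors.

Let $\Phi\colon\mathcal P\to\mathcal E$ be classified by a pointed cosimplicial object $I$. Then $\Phi$ inverts the maps inverted by $R$ if and only if its right adjoint takes values in the essential image of $N$. By 4.4 and Proposition 4.5, this means that $N_nW\in\mathcal D_n$ for all $n$ and all $W\in\mathcal E$. By Lemma 2.9, this holds if and only if $I$ is a directed interval. ∎

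## 5. From the cartesian product to the Gray product

> We now remove connections from the statement. A directed interval turns out to be idempotent for Day convolution, so it has a unique algebra structure. Such a structure is the same as a lax monoidal structure on the functor out of $\mathbf{Cat}_1$ that the interval determines.

**5.1** (Idempotent object). A pointed object $e\colon1\to V$ of a monoidal $\infty$-category is *idempotent* if both $e\otimes V$ and $V\otimes e$ are equivalences.

The next lemma is the non-symmetric version of a standard fact [Lurie, 2017, §4.8.2].

**Lemma 5.2.** *In a presentably monoidal $\infty$-category, the forgetful functor is an equivalence from algebras with idempotent unit to idempotent pointed objects.*

*Proof.* If $V$ is idempotent, every map of $\mathbb J_{\ge1}$ induces an equivalence between tensor powers of $V$. By 4.3 and Lemma 4.2, the unit from $V$ to the free algebra on $V$ is an equivalence.

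The forgetful functor is conservative. By the triangle identity, the counit is then an equivalence at every algebra with idempotent unit. ∎

**5.3** (Day convolution). Let $\mathcal K\subseteq\mathbf{Cat}_1$ be the full subcategory on finite products of the $[p]$. Day convolution $\circledast$ makes $\operatorname{Fun}(\mathcal K,\mathcal E)$ presentably monoidal, and its algebras are the lax monoidal functors [Lurie, 2017, §2.2.6]. The unit is the left Kan extension of $[0]\mapsto1$, so a point of $J$ is a map $1\to J[0]$. A lax monoidal functor is *normal* if this map is an equivalence.

If $J_1,\dots,J_k\colon\mathbf{Cat}_1\to\mathcal E$ are cocontinuous, then
$$(A_1,\dots,A_k)\mapsto J_1A_1\otimes\dots\otimes J_kA_k$$
is the left Kan extension of its restriction to $\Delta^k$, because $\Delta$ is dense. The same holds with $\mathcal K$ in place of $\mathbf{Cat}_1$.

It follows that restriction to $\mathcal K$ is fully faithful on the Day convolution operad of cocontinuous functors. So lax monoidal structures on a cocontinuous $J$ are the same as algebra structures on $J|_{\mathcal K}$. It also follows that, for $A\in\mathcal K$,
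$$(J\circledast J)(A)\simeq\operatorname*{colim}_{[q]\times[p]\to A}J[q]\otimes J[p].\tag{$*$}$$

**Lemma 5.4.** *Let $J\colon\mathbf{Cat}_1\to\mathcal E$ be the cocontinuous extension of a directed interval. Then $J|_{\mathcal K}$ is idempotent.*

*Proof.* By $(*)$, for $A\in\mathcal K$ and $W\in\mathcal E$,
$$\operatorname{Map}\big((J\circledast J)(A),W\big)\simeq\operatorname{Map}(Q_A,N_2W).$$
The two maps $J\to J\circledast J$ induce restriction to $q=0$ and to $p=0$. We must show that both restrictions are equivalences.

Both $Q_A$ and $N_2W$ lie in $\mathcal D_2$. By Corollary 3.2(2),
$$\operatorname{Map}(Q_A,N_2W)\simeq\operatorname{Map}(HQ_A,HN_2W).$$
An element of $HQ_A(p,q)$ is a functor $[q]\times[p]\to A$ which inverts every arrow in the direction of $[q]$. So $HQ_A$ is constant in $q$. A map out of such a presheaf is the same as its component at $q=0$, because $[0]$ is terminal in $\Delta$. Thus restriction to $q=0$ is an equivalence.

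Transposition preserves $\mathcal D_2$ and $Q_A$, so the same argument applies to $p=0$. ∎

**Theorem 5.5.** *The inclusion $(\mathbf{Cat}_1,\times)\to(\mathbf{Cat}_\omega,\otimes)$ has an essentially unique normal lax monoidal structure. For every presentably monoidal $\mathcal E$, precomposition with it is an equivalence between*

*(a) the space of cocontinuous monoidal functors $(\mathbf{Cat}_\omega,\otimes)\to\mathcal E$;*

*(c) the space of cocontinuous normal lax monoidal functors $(\mathbf{Cat}_1,\times)\to\mathcal E$.*

*Proof.* Let $J$ be as in (c). By normality and the unit laws, its structure maps $J[q]\otimes J[p]\to J([q]\times[p])$ are equivalences when $p=0$ or $q=0$. By Lemma 2.10, $J|_\Delta$ is a directed interval.

Conversely, the cocontinuous extension of a directed interval is idempotent by Lemma 5.4. By Lemma 5.2 and 5.3, the space of lax monoidal structures on it with the given unit is contractible. So restriction to $\Delta$ is an equivalence from (c) to the space of directed intervals.

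Applied to the standard interval, this proves the first claim. The composite of precomposition with restriction to $\Delta$ is the equivalence of Theorem 4.6, which proves the second. ∎

## 6. Consequences

> We use the presentation to characterise the Gray product, to present its finite-dimensional quotients, to construct actions, and to interpret shapes of diagrams.

**Corollary 6.1.** *Let $\boxtimes$ be a presentably monoidal structure on $\mathbf{Cat}_\omega$ which satisfies (G1) and (G2). Then the identity functor lifts to a monoidal equivalence between $\otimes$ and $\boxtimes$.*

*Proof.* By Example 2.11, the standard interval is a directed interval for $\boxtimes$. Theorem 4.6 gives a cocontinuous monoidal functor
$$\Phi\colon(\mathbf{Cat}_\omega,\otimes)\to(\mathbf{Cat}_\omega,\boxtimes)$$
which preserves it. This functor commutes with the pushouts that define $\mathsf S$. By (G2) for both products, it fixes the globes and their boundary inclusions. By Lemma 1.4, its underlying functor is equivalent to the identity. ∎

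For finite $n$, the reflection $\mathbf{Cat}_\omega\to\mathbf{Cat}_n$ is a monoidal localisation [Campion, 2023], which defines the Gray product of $(\infty,n)$-categories. Say that a directed interval is *$n$-dimensional* if the functor that it classifies inverts the collapse $O^{n+1}\to O^n$.

**Corollary 6.2.** *With its Gray product, $\mathbf{Cat}_n$ is the free presentably monoidal $\infty$-category on an $n$-dimensional directed interval.*

*Proof.* The $\infty$-category $\mathbf{Cat}_n$ is the localisation of $\mathbf{Cat}_\omega$ at the collapses $O^{k+1}\to O^k$ for $k\ge n$. Each of these is obtained from the previous one by applying $\mathsf S$, that is, by a tensor product and a pushout. So a cocontinuous monoidal functor inverts all of them if it inverts the first. We conclude by Theorem 4.6. ∎

**Corollary 6.3.** *Let $\mathcal M$ be a presentable $\infty$-category. Actions of $(\mathbf{Cat}_\omega,\otimes)$ on $\mathcal M$, cocontinuous in each variable, are the same as directed intervals among the cocontinuous endofunctors of $\mathcal M$.*

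*Proof.* Apply Theorem 4.6 to the $\infty$-category of cocontinuous endofunctors, with composition as its product. ∎

Thus a theory of lax transformations of all dimensions in $\mathcal M$ is specified by its directed cylinders alone.

**Corollary 6.4.** *Let $I$ be a directed interval in $\mathcal E$. Finite acyclic regular directed complexes have an interpretation in $\mathcal E$ which sends the arrow to $I^1$, is covariant in maps and contravariant in comaps, and is monoidal for the Gray product.*

*Proof.* By [Hadzihasanovic, 2024, Section 11.2], the $\omega$-category of molecules over an acyclic regular directed complex is presented by a strong Steiner complex. Moreover, this assignment is monoidal, covariantly in maps and contravariantly in comaps. Compose it with the inclusion of (G3) and with the functor classified by $I$. ∎

**Example 6.5** (Dualities). Reversing all ordinals turns the standard interval into another directed interval. The standard interval is also a directed interval for the reversed Gray product. Theorem 4.6 therefore produces a monoidal functor which reverses the arrow, and a product-reversing functor which fixes it.

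Each squares to a monoidal functor that fixes the standard interval, hence to the identity. These are the counterparts of the total and even duals of shapes [Hadzihasanovic, 2024, Section 7.5]. They are obtained here without any calculation of signs.
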